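\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tH}{\widetilde{H}}

\title{Homotopy groups and torsion of the orbit spaces of the canonical action of $T^n$ on the complex Grassmannians $G_{n,k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the orbit spaces $G_{n,k}/T^n$ over the integers, for arbitrary $n$ and $k$. We prove that their union is homotopy equivalent to the infinite symmetric product of the $4$-connected cover of $\HP^\infty$. For $k\le n/2$, the space $G_{n,k}/T^n$ has the homotopy and homology groups of this union in all degrees up to $\min(n,2k+1)$. This is an analogue of Bott's theorem for the orbit spaces, and it gives their homotopy groups in this range by a closed formula. We also prove that the integral homology of $G_{n,k}/T^n$ has $p$-torsion, in some degree, if and only if $p\le\min(k,n-k-1)$.

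For the real orbit spaces $G_{n,k}(\R)/\Z_2^n$ we identify the homotopy groups in the corresponding range with the twisted connective real $K$-homology of $K(\Z_2,2)$.
\footnote{keywords: torus action, orbit space, Grassmann manifold, Bott periodicity, twisted $K$-theory, torsion}
\end{abstract}

\tableofcontents

\section{Introduction}

The orbit space of a projective toric manifold is its moment polytope. When a torus action has positive complexity, the orbit space has a topology of its own. The basic example, which goes back to Gelfand and MacPherson~\cite{GM}, is the action of the compact torus $T^n$ on the Grassmann manifold $G_{n,k}$ of $k$-planes in $\C^n$. Buchstaber and Terzi\'c~\cite{BT1} proved that $G_{4,2}/T^4\cong S^5$ and $G_{4,2}(\R)/\Z_2^4\cong S^4$. The description of $G_{n,k}/T^n$ in general is one of the motivating problems of their theory of $(2n,k)$-manifolds~\cite{BT3}.

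Most of what is known over the integers concerns $k=2$. The space $G_{5,2}/T^5$ has reduced homology $\Z_2$ in degree $5$ and $\Z$ in degree $8$, and its homotopy type is known~\cite{BT2,Su,Sh}. Models for $G_{n,2}/T^n$ and its homology modulo $2$ are studied in~\cite{BT4,IT}, and the models are extended to other projective varieties in~\cite{SM}. By~\cite{HK}, $G_{n,2}/T^n$ is the space of $n$-gons in $\R^3$ up to orientation-preserving similarity. This is one of Kendall's shape spaces, whose homology is calculated in~\cite{KBCL}. For $3\le k\le n-3$, the only general integral computation that we know of is the vanishing of reduced cohomology in degrees at most $4$, see~\cite{AM,KS}.

In this paper $n$ and $k$ are arbitrary. The union of the Grassmannians, as $k$ and $n-k$ tend to infinity, is the space $BU$, whose homotopy groups were found by Bott. We determine the union $X_\infty$ of their orbit spaces. Let $\HP^\infty\langle4\rangle$ be the $4$-connected cover of the infinite quaternionic projective space. We prove (Theorem~\ref{limit}) that
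\[
X_\infty\;\simeq\; SP^\infty\bigl(\HP^\infty\langle4\rangle\bigr)\;\simeq\;\prod_{i\ge5}K\bigl(H_i(\HP^\infty\langle4\rangle;\Z),\,i\bigr).
\]
We then prove (Theorem~\ref{range}) that the orbit spaces approach their union as fast as the Grassmannians approach $BU$. For $1\le k\le n/2$ this gives
\[
\pi_i(G_{n,k}/T^n)\cong H_i(\HP^\infty\langle4\rangle;\Z),\qquad 1\le i\le\min(n,2k+1).
\]
These groups are given by a closed formula in Corollary~\ref{groups}. Starting from $i=5$ they are
\[
\Z_2,\;0,\;\Z_3,\;0,\;\Z_2,\;0,\;\Z_{10},\;0,\;0,\;\Z_2,\;\Z_{42},\;\ldots
\]
The first one is generated by the sphere $G_{4,2}/T^4$ of~\cite{BT1}. In the same range the integral homology is that of the product of Eilenberg--MacLane spaces above.

Our next result has no restriction on the degree. We prove (Theorem~\ref{torsion}) that, for $1\le k\le n/2$ and a prime $p$, the group $H_*(G_{n,k}/T^n;\Z)$ has $p$-torsion exactly when $p\le\min(k,n-k-1)$. So the group $\Z_2$ found for $G_{5,2}$ starts a series, in which the prime $p$ first appears for $G_{2p+1,p}$. Outside the range above we determine the primes, but not the torsion groups themselves.

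The method also applies to $G_{n,k}(\R)/\Z_2^n$. In Theorem~\ref{real} we identify the union of these spaces in terms of twisted real $K$-theory and give a stable range.

Our approach does not use the moment map. Direct sum makes $X_\infty$ an infinite loop space. Its spectrum is the quotient of a model of the connective $K$-theory spectrum $ku$ by the projective unitary group of a Hilbert space. The action is far from free, but we show that the quotient agrees with the homotopy quotient, and we compute the latter by Bott periodicity. The model of $ku$ is a variant of Segal's~\cite{Se2}, and the action is the one that defines twisted $K$-theory~\cite{AS}. The idea of comparing a strict quotient with a homotopy quotient by a filtration which stably retains only irreducible objects is due to Lawson~\cite{La}, who applied it to spaces of unitary representations. We also use the rank filtration of $ku$, studied by Arone and Lesh~\cite{AL}; see also~\cite{Gr}.

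\section{Generalities}

For $a,b\ge0$ put $X(a,b)=G_{a+b,a}/T^{a+b}$. The maps $V\mapsto V\oplus0$ and $V\mapsto\C\oplus V$ add a last and a first coordinate respectively. They induce commuting embeddings
\[
X(a,b)\subset X(a,b+1),\qquad X(a,b)\subset X(a+1,b).
\]
We denote the unions by $X(a,\infty)$, $X(\infty,b)$ and $X_\infty=X(\infty,\infty)$. Inside $X_\infty$ we have
\[
X(a,b)\cap X(a',b')=X(\min(a,a'),\min(b,b')).
\]
Taking orthogonal complements and reversing the coordinates gives the duality $X(a,b)\cong X(b,a)$, which exchanges the two embeddings.

If a compact Lie group acts on a path connected space and some orbit is connected, then the orbit map is surjective on $\pi_1$~\cite[II.6.3]{Br}. Hence all the spaces $X(a,b)$ and their unions are simply connected.

We work with compactly generated spaces. The orbit space of a semialgebraic set under a linear action of a compact Lie group is semialgebraic. Our compact pairs $(Y,Y')$ are therefore triangulable, and $H^*(Y,Y')=H_c^*(Y\setminus Y')$. We write $S^W$ for the one-point compactification of a vector space $W$, and $Y_{hH}=EH_+\wedge_HY$ for the homotopy orbits of a pointed space or spectrum with an action of $H$. The letter $\F$ denotes one of the fields $\Q$ and $\Z_p=\Z/p$. A map is $c$-connected if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$.

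\section{Schubert cells and their orbit spaces}

Let $\Theta$ be a finite directed graph on the vertices $1,\ldots,n$, with loops and multiple edges allowed. Its rank $r$ is $n$ minus the number of components. Let $W_\Theta$ be the complex representation of $T^n$ with one coordinate $z_e$ of weight $t_it_j^{-1}$ for each edge $e=(i,j)$. The following lemma is a case of a result of Hughes and Swartz~\cite{HS}. We include the short proof.

\begin{lem}\label{graph}
If $\Theta$ has an edge, then $H_c^*(W_\Theta/T^n;\Z)$ is free and is concentrated in the degrees $r+2,r+4,\ldots$
\end{lem}
\begin{proof}
We use induction on the number of edges. A graph without edges has rank $0$ and gives a point. Choose an edge $e$. If $e$ is a loop, the orbit space is $\C\times W_{\Theta-e}/T^n$. If $e$ is a bridge, a circle in $T^n$ rotates $z_e$ and fixes the other coordinates. The orbit space is then $[0,\infty)\times W_{\Theta-e}/T^n$, and $H_c^*=0$.

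In the remaining case, the closed subset $z_e=0$ is $W_{\Theta-e}/T^n$, and its complement is $(0,\infty)\times W_{\Theta/e}/T^{n-1}$. The graphs $\Theta-e$ and $\Theta/e$ both have an edge, and their ranks are $r$ and $r-1$. So both pieces have free cohomology in the stated degrees, and the long exact sequence splits into short ones by parity.
\end{proof}

\begin{prop}\label{cells}
For $a,b\ge1$ the group $H_*\bigl(X(a,b),\,X(a-1,b)\cup X(a,b-1);\Z\bigr)$ is free and is concentrated in the degrees $a+b+1,\,a+b+3,\ldots$
\end{prop}
\begin{proof}
Put $n=a+b$. The Schubert cell of $V\in G_{n,a}$ is indexed by the set $I$ of those $i$ for which $V\cap\C^i\ne V\cap\C^{i-1}$. This cell is the representation $W_\Theta$, where $\Theta$ has the edges $(j,i)$ with $j<i$, $j\notin I$ and $i\in I$. The complement of the two smaller Grassmannians is the union of the cells with $1\notin I$ and $n\in I$. For such a cell, $1$ is joined to every vertex in $I$ and $n$ to every vertex outside $I$, so $\Theta$ has rank $n-1$. Filter the complement by the dimension of the cells and apply Lemma~\ref{graph}. All connecting maps vanish by parity, and the universal coefficient theorem gives the statement for homology.
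\end{proof}

The space $X_\infty$ is obtained from $X(a,\infty)\cup X(\infty,b)$ by attaching successively the pairs of Proposition~\ref{cells} with indices $a'>a$ and $b'>b$. Hence
\begin{equation}\label{corner}
H_d\bigl(X_\infty,\,X(a,\infty)\cup X(\infty,b);\Z\bigr)=0\quad\text{for } d\le a+b+2.
\end{equation}
In the same way we see that each homology group of $X(a,\infty)$ is finitely generated.

\section{Resolutions of the identity and direct sums}\label{sums}

A \emph{resolution} of a finite-dimensional Hermitian space $V$ is a sequence $A=(A_1,A_2,\ldots)$ of positive semidefinite operators on $V$ of rank at most one, almost all zero, with $\sum A_i=\mathrm{id}_V$. Its support is $\{i\mid A_i\ne0\}$. Let $P_{k,n}$ be the space of resolutions of $\C^k$ supported in $\{1,\ldots,n\}$, and put $P_k=\bigcup_nP_{k,n}$.

An isometry $f:\C^k\to\C^n$ gives the resolution $A_i=f^*E_if$, where $E_i$ is the $i$-th coordinate projection. This identifies $P_{k,n}$ with the quotient of the Stiefel manifold by $T^n$. We obtain a form of the Gelfand--MacPherson correspondence:
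\[
G_{n,k}/T^n=P_{k,n}/U(k),\qquad X(k,\infty)=P_k/U(k).
\]

For a finite set $S$ and a family $\kk=(k_s)_{s\in S}$ of non-negative integers, put $|\kk|=\sum k_s$ and $U(\kk)=\prod U(k_s)$. Let $P_\kk\subset\prod P_{k_s}$ consist of the families of resolutions with pairwise disjoint supports.

\begin{lem}\label{shift}
The space $P_k$ is weakly contractible. The inclusion $P_\kk\subset\prod P_{k_s}$ is a weak equivalence. It remains one after applying $Y\mapsto Y/U(\kk)$ or $Y\mapsto(Y_+\wedge S^{\C^{|\kk|}})/U(\kk)$.
\end{lem}
\begin{proof}
A convex combination of two resolutions of $\C^k$ with disjoint supports is a resolution. A compact subset of $P_k$ lies in some $P_{k,n}$, so it contracts linearly to any resolution supported beyond $n$.

Now let $S=\{1,\ldots,r\}$. For a family $(A^s)$ supported in $\{1,\ldots,n\}$, move each $A^s$ linearly to its shift by $sn$ places. This homotopy is $U(\kk)$-equivariant, keeps the points of $P_\kk$ inside $P_\kk$, and ends in $P_\kk$. So all relative homotopy classes are trivial in each of the three cases.
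\end{proof}

Recall from~\cite{Se1} that a $\Gamma$-space $\Phi$ is a functor from finite pointed sets $S_+$ to pointed spaces which takes a point to a point. For a finite pointed simplicial set $K$, let $\Phi(K)$ be the realization of $q\mapsto\Phi(K_q)$. The spaces $\Phi(S^m)$, where $S^m=S^1\wedge\dots\wedge S^1$, form a connective spectrum $\Phi(\Sph)$. The $\Gamma$-space is \emph{special} if the maps $\Phi(S_+)\to\Phi(S^0)^S$ are weak equivalences. In that case $\Phi(S^0)\to\Omega^\infty\Phi(\Sph)$ is a group completion: it is an $H$-map which on homology is the localization at $\pi_0\Phi(S^0)$, see~\cite{Se1,MS}. In all our examples, injections of pointed sets induce inclusions of unions of components or of well-pointed wedge summands. So realization preserves weak equivalences.

Let $\HH$ be a separable infinite-dimensional complex Hilbert space, and let $St_k$ be the contractible space of isometries $\C^k\to\HH$. Define
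\[
\KK(S_+)=\coprod_\kk St_{|\kk|}\times_{U(\kk)}P_\kk,\qquad \XX(S_+)=\coprod_\kk P_\kk/U(\kk).
\]
A point of $\KK(S_+)$ is a family $(V_s,A^s)_{s\in S}$, where the $V_s$ are mutually orthogonal finite-dimensional subspaces of $\HH$ and the $A^s$ are resolutions of them with disjoint supports. A point of $\XX(S_+)$ is an isomorphism class of such families. A map of pointed sets acts by summing the members whose indices have the same image, and by discarding those whose index goes to the base point. In this way $\KK$ and $\XX$ are $\Gamma$-spaces, and by Lemma~\ref{shift} they are special.

By the same lemma, forgetting the resolutions is a weak equivalence from $\KK$ to Segal's $\Gamma$-space of orthogonal subspaces~\cite{Se2}. Therefore $\KK(\Sph)$ is the connective $K$-theory spectrum, and we denote it by $ku$.

\begin{prop}\label{completion}
The space $X_\infty$ is weakly equivalent to the base component $\Omega_0^\infty\XX(\Sph)$.
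\end{prop}
\begin{proof}
Let $j:\XX(S^0)=\coprod_k X(k,\infty)\to\Omega^\infty\XX(\Sph)$ be the group completion. Let $e$ be the resolution of $\C$ with support $\{1\}$. The embedding $X(k,\infty)\subset X(k+1,\infty)$ shifts a resolution by one place and adds $e$. On a compact subset the shift is homotopic to the inclusion, since both are linearly homotopic to a distant shift. So this embedding induces multiplication by $[e]$ on homology.

For the same reason, the maps $j-k\cdot j(e)$ on the compact spaces $X(k,k)$ are compatible up to homotopy. They give a map from $X_\infty=\bigcup_kX(k,k)$ to $\Omega_0^\infty\XX(\Sph)$, which is a homology isomorphism by the group completion property. The source is simply connected. The target is a loop space with $H_1=0$, so it is simply connected too. Whitehead's theorem completes the proof.
\end{proof}

\section{The structure of the orbit space $X_\infty$}

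The group $U(\HH)$ with the norm topology is contractible~\cite{Ku}. Hence $PU=U(\HH)/S^1$ is a $K(\Z,2)$. It acts on $\KK$, and the natural map $\KK\to\XX$ is invariant. We obtain a map of spectra
\begin{equation}\label{compare}
ku_{hPU}\longrightarrow\XX(\Sph).
\end{equation}
We show that it is an equivalence, and then compute its source.

\subsection{The rank filtration}\label{rank}

An operator commuting with a resolution $A$ acts by a scalar on each of the lines $\operatorname{im}A_i$, and these lines span the space. So the commutant of $A$ is commutative. Being closed under adjoints, it is spanned by the projections onto the summands of an orthogonal decomposition. We call these summands the \emph{components} of $A$. For $k\ge1$, let $D_k\subset P_k$ be the closed set of resolutions with at least two components, and put
\[
L_k=P_k/D_k,\qquad\text{so that } L_1=(P_1)_+ .
\]
The group $PU(k)$ acts on $L_k$, freely away from the base point.

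The structure maps of $\KK$ and $\XX$ do not increase the rank $|\kk|$. So both $\Gamma$-spaces are filtered by rank, and each term of the filtration is a union of components. Denote the successive quotients by $\KK_k$ and $\XX_k$, $k\ge1$. To describe them, put
\[
F_k(S_+)=\Bigl(\coprod_{|\kk|=k}U(k)\times_{U(\kk)}P_\kk\Bigr)_+ .
\]
A point other than the base point is a resolution $A\in P_k$ together with a labelling of its components by elements of $S$. A pointed map changes the labels, and gives the base point if some label goes to the base point. Then
\[
\KK_k=(St_k)_+\wedge_{U(k)}F_k,\qquad\XX_k=F_k/U(k).
\]
Collapsing the points with $A\in D_k$ gives a natural $U(k)$-map $F_k(K)\to K\wedge L_k$.

\begin{lem}\label{linear}
Let $W$ be $0$ or $\C^k$, and let $H$ be the trivial group or $U(k)$. The map
\[
(F_k(S^m)\wedge S^W)/H\longrightarrow S^m\wedge(L_k\wedge S^W)/H
\]
is an isomorphism on homology, with any coefficients, in degrees less than $2m$.
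\end{lem}
\begin{proof}
By passage to the limit, it is enough to consider resolutions in $P_{k,n}$. A point of $F_k(S^m)$ other than the base point is a resolution $A$ whose components are labelled by points of $\R^m=S^m\setminus\{*\}$. Such a labelling amounts to Hermitian operators $h_1,\ldots,h_m$ in the commutant of $A$. This gives a continuous bijection from a compact space, and hence a homeomorphism, onto the one-point compactification of the semialgebraic set of all $(A,h_1,\ldots,h_m)$.

The map of the lemma therefore collapses the one-point compactification of
\[
Z=\{(A,h_1,\ldots,h_m,w)\mid A\in D_k\cap P_{k,n},\ w\in W\}/H .
\]
Consider the projection $Z\to((D_k\cap P_{k,n})\times W)/H$. The stabilizer of $A$ lies in its commutant, so it fixes the $h_j$. Thus the fibre over $[A,w]$ is $\R^{rm}$, where $r\ge2$ is the number of components of $A$. The Leray spectral sequence with compact supports gives $H_c^d(Z)=0$ for $d<2m$, with any coefficients. The lemma follows.
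\end{proof}

\begin{prop}\label{orbits}
The map~\eqref{compare} is an equivalence.
\end{prop}
\begin{proof}
Both spectra are connective. So it is enough to show that $\KK_k(\Sph)_{hPU}\to\XX_k(\Sph)$ is a homology isomorphism for each $k\ge1$.

Write $\HH=\C^k\oplus\HH'$. The Grassmannian of $k$-planes in $\HH$ is $PU/\Lambda$, where $\Lambda=(U(k)\times U(\HH'))/S^1$. The projection $\Lambda\to PU(k)$ is a fibre bundle with fibre $U(\HH')$, so it is a weak equivalence. Scalars act trivially on $F_k$. Hence $\KK_k=PU_+\wedge_\Lambda F_k$, where $\Lambda$ acts through $PU(k)$, and
\[
\KK_k(S^m)_{hPU}=F_k(S^m)_{h\Lambda}\simeq F_k(S^m)_{hPU(k)} .
\]
Apply Lemma~\ref{linear} with $W=0$ and both choices of $H$, and let $m$ tend to infinity. On homology, our map becomes the one induced by the projection
\[
(L_k)_{hPU(k)}\longrightarrow L_k/PU(k).
\]
This is a homology isomorphism, because the action is free away from the base point.
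\end{proof}

\subsection{The homotopy orbits of $ku$}

Let $B=\HP^\infty\langle4\rangle$ be the homotopy fibre of a generator $\HP^\infty\to K(\Z,4)$. Since $\Omega\HP^\infty\simeq S^3$, there is a fibration
\begin{equation}\label{fibration}
S^3\longrightarrow K(\Z,3)\longrightarrow B,
\end{equation}
whose first map generates $\pi_3$. Let $H\Z$ denote the integral Eilenberg--MacLane spectrum.

\begin{prop}\label{bott}
There is an equivalence $ku_{hPU}\simeq H\Z\wedge B_+$.
\end{prop}
\begin{proof}
The action of $PU$ defines a family of spectra over $BPU=K(\Z,3)$ with fibre $ku$, and $ku_{hPU}$ is its homotopy colimit. We take this colimit in two steps, first along the fibres of~\eqref{fibration} and then over $B$. The first step gives a family over $B$ whose fibre $M$ is the homotopy colimit over $S^3$.

We compute $M$ as in the usual calculation of the twisted $K$-theory of $S^3$. The family over $S^3$ has as clutching function a generator $\gamma:S^2\to PU$ of $\pi_2$. So $M$ is the homotopy pushout of two maps $S^2_+\wedge ku\to ku$, the projection and the action through $\gamma$. Their difference factors through a map $\delta:S^2\wedge ku\to ku$, and $M$ is the cofibre of $\delta$.

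Let $\lambda$ be the line bundle associated with the circle bundle $U(\HH)\to PU$. Since $U(\HH)$ is contractible, $\gamma^*\lambda$ is the Hopf bundle or its dual. If $\xi$ is a finite-dimensional subbundle of $Y\times\HH$, then the bundle over $PU\times Y$ with fibre $g(\xi_y)$ at $(g,y)$ is $\lambda\otimes\xi$. The group $PU$ acts on $\Omega^\infty ku$ by loop maps, compatibly with the group completion, so the same formula holds for differences of bundles. Consequently $\delta$ sends $x\in\pi_iku$ to $(\gamma^*\lambda-1)\,x\in\pi_{i+2}ku$. By Bott periodicity this is an isomorphism for all $i\ge0$. Since $\pi_0ku=\Z$ and $\pi_1ku=0$, we obtain $M\simeq H\Z$.

For $i>0$, the $i$-th homotopy group of the space of self-maps of $H\Z$ is $H^{-i}(H\Z;\Z)=0$. So the space of self-equivalences of $H\Z$ is equivalent to the discrete group $\{\pm1\}$. As $B$ is simply connected, every family over $B$ with fibre $H\Z$ is trivial. Its homotopy colimit is $H\Z\wedge B_+$.
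\end{proof}

Propositions~\ref{completion},~\ref{orbits} and~\ref{bott} give $X_\infty\simeq\Omega_0^\infty(H\Z\wedge B_+)$. By the Dold--Thom theorem we obtain:

\begin{thm}\label{limit}
The union $X_\infty$ of the orbit spaces $G_{n,k}/T^n$ is homotopy equivalent to
\[
SP^\infty\bigl(\HP^\infty\langle4\rangle\bigr)\simeq\prod_{i\ge5}K\bigl(H_i(\HP^\infty\langle4\rangle;\Z),\,i\bigr).
\]
\end{thm}

\begin{cor}\label{groups}
For $i\ge1$ we have $\pi_i(X_\infty)\cong\bigoplus_p\Z_p^{\,r_p(i)}$, where $p$ runs over the primes and
\[
1+(1+t)\sum_ir_p(i)\,t^i=\prod_{j\ge1}\frac{1+t^{2p^j+1}}{1-t^{2p^j+2}} .
\]
In particular, the first $p$-torsion is a copy of $\Z_p$ in $\pi_{2p+1}$.
\end{cor}
\begin{proof}
The Leray--Hirsch theorem applies to~\eqref{fibration} and gives
\[
H_i(K(\Z,3);\Z)\cong H_i(B;\Z)\oplus H_{i-3}(B;\Z).
\]
By the calculations of Cartan and Serre~\cite{Ca}, the Poincar\'e series of $K(\Z,3)$ modulo $p$ is $1+t^3$ times the product in the statement. For $p=2$ this is another way of writing $\prod_{j\ge1}(1-t^{2^j+1})^{-1}$. Moreover, the Bockstein homology of $H^*(K(\Z,3);\Z_p)$ is spanned by $1$ and the fundamental class. So for $i>0$ the group $H_i(B;\Z)$ is finite and has no element of order $p^2$. The formula now follows from the universal coefficient theorem.
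\end{proof}

\section{The stable range for $G_{n,k}/T^n$}\label{stable}

Consider the $\Gamma$-spaces $\MM_k=(F_k\wedge S^{\C^k})/U(k)$. A $k$-plane in $\C\oplus\C^n$ which does not contain the first summand is the graph of a linear form on a $k$-plane in $\C^n$. Since scalars act trivially, the orbits of $T^{n+1}$ on such planes are the orbits of $T^n$. Their orbit space is thus $(P_{k,n}\times\C^k)/U(k)$, and therefore
\begin{equation}\label{thom}
X(k,\infty)/X(k-1,\infty)=\MM_k(S^0).
\end{equation}

We estimate the connectivity of this space by the bar spectral sequence. Let $\Phi_k$, $k\ge1$, be either of the families $\KK_k$ and $\MM_k$, and let $\Phi_0$ be constant with value $S^0$. Lemma~\ref{shift} gives natural weak equivalences
\[
\Phi_k(K\vee K')\longrightarrow\bigvee_{i+j=k}\Phi_i(K)\wedge\Phi_j(K').
\]
Together with the fold map, they make
\[
R^m=\bigoplus_{k\ge0}R^m_k,\qquad R^m_k=\tH_*(\Phi_k(S^m);\F),
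\]
into an algebra graded by rank and by degree. Let $\bar R^m$ be its part of positive rank. The space $\Phi_k(S^{m+1})$ is the realization of a simplicial space whose $q$-th term is the value of $\Phi_k$ on a wedge of $q$ copies of $S^m$. The skeleta give a spectral sequence, graded by rank,
\begin{equation}\label{bar}
E^1_q=(\bar R^m)^{\otimes q},\qquad E^2_q=\operatorname{Tor}_q^{R^m}(\F,\F)\;\Longrightarrow\;R^{m+1}.
\end{equation}
A class of degree $d$ in the column $q$ has total degree $d+q$. The edge map of the column $q=1$ is the suspension. The maps defining the product are simplicial, so~\eqref{bar} is multiplicative, with the shuffle product on $E^2$.

The next lemma is a form of the connectivity estimate for the rank filtration of $ku$ in~\cite{AL}. We give a proof which we can also use in the real case.

\begin{lem}\label{conn}
$\tH_d(L_k;\F)=0$ for $d<2k-2$.
\end{lem}
\begin{proof}
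Take $\Phi_k=\KK_k$. Then $R^0=\bigoplus_kH_*(BU(k);\F)$ is a polynomial algebra on generators of rank one. Its Tor is an exterior algebra, whose part of rank $k$ lies in the single column $q=k$. So there are no differentials and no extension problems, and $R^1$ is an exterior algebra on generators of rank one and positive degree. The Tor of such an algebra again has its part of rank $k$ in the column $q=k$. Hence $R^2_k$ lies in degrees at least $2k$.

Suppose that, for some $m\ge2$ and all $k\ge1$, the space $R^m_k$ lies in degrees at least $2k+m-2$. Then the part of rank $k$ of $E^1_q$ has total degree at least $2k+q(m-1)\ge2k+m-1$. So the same statement holds for $m+1$, and by induction for all $m\ge2$.

Now $\KK_k(S^m)=F_k(S^m)_{hU(k)}$. Lemma~\ref{linear} with large $m$ shows that $\tH_d((L_k)_{hU(k)};\F)=0$ for $d<2k-2$. Since $BU(k)$ is simply connected, the first non-zero reduced homology group of $L_k$ is also that of $(L_k)_{hU(k)}$.
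\end{proof}

\begin{prop}\label{slope}
For $k\ge1$ and $d\le2k$ we have $H_d(X(k,\infty),X(k-1,\infty);\Z)=0$.
\end{prop}
\begin{proof}
The space $S^{\C^k}/S^1$ is the suspension of $\C P^{k-1}$, so it is $2$-connected. We have
\[
(L_k\wedge S^{\C^k})/U(k)=\bigl(L_k\wedge(S^{\C^k}/S^1)\bigr)/PU(k).
\]
The last action is free away from the base point, so the quotient has the homology of the homotopy orbits. By Lemma~\ref{conn}, its reduced homology over $\F$ vanishes in degrees at most $2k$.

Take $\Phi_k=\MM_k$. We claim that $R^m_k$ vanishes in degrees at most $2k+m$, for all $k\ge1$ and $m\ge0$. For fixed $k$ and large $m$, this follows from the previous paragraph and Lemma~\ref{linear}. Assume the claim for all ranks less than $k$. Then the columns $q\ge2$ of the rank $k$ part of~\eqref{bar} have total degree at least $2k+q(m+2)\ge2k+2m+4$. So no differential hits a class of degree at most $2k+m$ in the first column, and the suspension $R^m_k\to R^{m+1}_k$ is injective in these degrees. Descending induction on $m$ proves the claim for $k$.

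The case $m=0$, together with~\eqref{thom}, gives the proposition with coefficients in every $\F$. The integral groups are finitely generated, so they vanish as well.
\end{proof}

\begin{thm}\label{range}
Let $1\le k\le n/2$. The embedding $G_{n,k}/T^n\subset X(k,\infty)$ is $(n+1)$-connected, and the embedding $X(k,\infty)\subset X_\infty$ is $(2k+2)$-connected. In particular, for $1\le i\le\min(n,2k+1)$,
\[
\pi_i(G_{n,k}/T^n)\cong H_i(\HP^\infty\langle4\rangle;\Z),\qquad
H_i(G_{n,k}/T^n;\Z)\cong H_i\bigl(SP^\infty(\HP^\infty\langle4\rangle);\Z\bigr).
\]
\end{thm}
\begin{proof}
Put $b=n-k$. By Proposition~\ref{slope}, $H_d(X_\infty,X(k,\infty))=0$ for $d\le2k+2$. By duality, $H_d(X_\infty,X(\infty,b))=0$ for $d\le2b+2$, and so for $d\le n+2$. Let $Y=X(k,\infty)\cup X(\infty,b)$. Excision and the sequence of the triple $(X_\infty,Y,X(\infty,b))$ give an exact sequence
\[
H_{d+1}(X_\infty,Y)\longrightarrow H_d(X(k,\infty),X(k,b))\longrightarrow H_d(X_\infty,X(\infty,b)).
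\]
By~\eqref{corner}, the middle group vanishes for $d\le n+1$. The spaces in the statement are simply connected, so the relative Hurewicz theorem gives the two connectivity estimates. The formulas follow from Theorem~\ref{limit}.
\end{proof}

\begin{rem}
The embedding of $G_{4,2}/T^4=S^5$ in $X_\infty$ is $5$-connected. So for all $n\ge5$ and $2\le k\le n-2$, this sphere generates the group $\pi_5(G_{n,k}/T^n)\cong H_5(G_{n,k}/T^n;\Z)\cong\Z_2$. For $G_{5,2}$ the value of the group agrees with~\cite{BT2,Su}.
\end{rem}

\section{Torsion in the homology of $G_{n,k}/T^n$}

To exclude large primes in all degrees, we use the action of the symmetric group that permutes the coordinates.

\begin{lem}\label{rotation}
Let $\iota$ be one of the embeddings of $X(a,b)$ in $X(a,b+1)$ and $X(a+1,b)$, and let $\sigma$ be a permutation of the original $a+b$ coordinates. Then $\iota\sigma$ is homotopic to $\iota$. If $\sigma$ fixes an original coordinate $z_l$, the homotopy can be chosen to preserve the condition $V\subset\{z_l=0\}$.
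\end{lem}
\begin{proof}
Let $z_j$ be the new coordinate and $z_i$ an original one. Let $\rho_\theta$ be the real rotation through the angle $\theta$ in these two coordinates. An element $t\in T^{a+b}$, extended by $t_j=t_i$, commutes with $\rho_\theta$. So $V\mapsto\rho_\theta\iota(V)$ is well defined on orbit spaces. For $0\le\theta\le\pi/2$ it is a homotopy from $\iota$ to $(i\,j)\iota$, since $\rho_{\pi/2}$ differs from the transposition $(i\,j)$ by an element of the torus.

Now $\iota\sigma=\sigma\iota$, and $\sigma$ is a product of transpositions $(i\,j)$ with $i$ moved by $\sigma$. We apply the homotopies one after another. None of them involves a coordinate $z_l$ as in the statement.
\end{proof}

\begin{lem}\label{coinvariants}
Let $m=a$ or $m=b$, and assume that $m!$ is invertible in $\F$. Let $S_m$ permute any $m$ of the coordinates. Then the $S_m$-coinvariants of $\tH_*(X(a,b);\F)$ are zero.
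\end{lem}
\begin{proof}
By duality we may take $m=a$. Put $n=a+b$. Let $U(m)$ act on the chosen coordinates and $T^{n-m}$ on the others, and put $Z=G_{n,m}/T^{n-m}$. Let $N$ be the normalizer of $T^m$ in $U(m)$. The coinvariants are the reduced homology of $X(a,b)/S_m=Z/N$.

The manifold $U(m)/N$ is $\F$-acyclic, since its cohomology is $H^*(U(m)/T^m;\F)^{S_m}=\F$. Each fibre of $Z/N\to Z/U(m)$ is the quotient of this manifold by a closed subgroup of $U(m)$. By Oliver's theorem~\cite{Ol}, the quotient of a compact $\F$-acyclic manifold by a smooth action of a compact Lie group is $\F$-acyclic. So by the Vietoris--Begle theorem, $Z/N$ and $Z/U(m)$ have the same homology over $\F$.

Write an isometry $\C^m\to\C^m\oplus\C^{n-m}$ as $(f,g)$, with $f^*f=1-g^*g$. Here $g$ is an arbitrary operator of norm at most one, and it determines $f$ up to left multiplication by $U(m)$. Hence $Z/U(m)$ is the quotient of the ball $\{\|g\|\le1\}$ by a linear action of $T^{n-m}\times U(m)$. It is contractible.
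\end{proof}

\begin{prop}\label{parity}
Let $1\le a\le b$, and let $\F$ be $\Q$ or $\Z_p$ with $p>\min(a,b-1)$. Then:
\begin{enumerate}
\item the map $\tH_*(X(a,b-1);\F)\to\tH_*(X(a,b);\F)$ is zero;
\item $\tH_*(X(a,b);\F)$ is concentrated in the degrees $a+b+1,\,a+b+3,\ldots$
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{rotation}, the map in (1) factors through the coinvariants of $S_m$ for $m=\min(a,b-1)$. These vanish by Lemma~\ref{coinvariants}.

Consider next the map
\[
H_*(X(a-1,b),X(a-1,b-1);\F)\longrightarrow H_*(X(a,b),X(a,b-1);\F).
\]
Let $S_{a-1}$ permute $a-1$ coordinates of the source, not including the last one. By the relative part of Lemma~\ref{rotation}, the map factors through the coinvariants. Since $a-1\le\min(a,b-1)$, taking coinvariants is exact. So they vanish, by Lemma~\ref{coinvariants} applied to both spaces of the pair. Thus this map is zero as well. By excision, its source is the homology of the pair $(X(a-1,b)\cup X(a,b-1),\,X(a,b-1))$. The exact sequences of a pair and of a triple now give injections
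\[
\tH_*(X(a,b))\hookrightarrow H_*(X(a,b),X(a,b-1))\hookrightarrow H_*\bigl(X(a,b),\,X(a-1,b)\cup X(a,b-1)\bigr)
\]
with coefficients in $\F$. Statement (2) follows from Proposition~\ref{cells}.
\end{proof}

\begin{thm}\label{torsion}
Let $1\le k\le n/2$ and let $p$ be a prime. The group $H_*(G_{n,k}/T^n;\Z)$ has an element of order $p$ if and only if
\[
p\le\min(k,\,n-k-1).
\]
In that case there is such an element in degree $2p+1$.
\end{thm}
\begin{proof}
An element of order $p$ gives reduced homology modulo $p$ in two consecutive degrees. For $p>\min(k,n-k-1)$ this is excluded by Proposition~\ref{parity}(2).

If $p\le\min(k,n-k-1)$, we have embeddings
\[
X(p,p)\subset X(p,p+1)\subset X(k,n-k)\subset X_\infty .
\]
By Theorem~\ref{limit} and Corollary~\ref{groups}, $K(\Z_p,2p+1)$ is a factor of $X_\infty$. So $H_{2p+1}(X_\infty;\Z)$ contains an element $y$ of order $p$. By Theorem~\ref{range}, the embedding $X(p,p)\subset X_\infty$ is $(2p+1)$-connected, so $y$ is the image of some $x\in H_{2p+1}(X(p,p);\Z)$. By Proposition~\ref{parity}(1) with $\F=\Q$, the image of $x$ in the homology of $X(p,p+1)$ has finite order. Its image in the homology of $X(k,n-k)$ then has finite order and maps to $y$. This order is therefore divisible by $p$.
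\end{proof}

\begin{rem}
The orders of the torsion elements are unbounded at each prime. By Corollary~\ref{groups}, $X_\infty$ has a factor $K(\Z_p,q)$ with the even number $q=2p^2+2p+2$. The homology of this factor contains elements of order $p^r$ for every $r$~\cite{Ca}. By Theorem~\ref{range}, each $p^r$ is the order of a homology class of $G_{n,k}/T^n$ for all large $k$ and all $n\ge2k$.
\end{rem}

\begin{rem}
The bound $2k+2$ in Theorem~\ref{range} is sharp whenever $p=k+1$ is prime. Indeed, $X(k,\infty)$ is then $\Z_p$-acyclic by Proposition~\ref{parity}(1), while $H_{2k+3}(X_\infty;\Z_p)\ne0$.
\end{rem}

\section{Results in the real case}

Put $X^\R(a,b)=G_{a+b,a}(\R)/\Z_2^{a+b}$, and let $X^\R_\infty$ be the union of these spaces. The orthogonal group of a separable infinite-dimensional real Hilbert space is contractible~\cite{Ku}, so its quotient $PO$ by $\{\pm1\}$ is a $K(\Z_2,1)$. It acts on the real version of $\KK(\Sph)$, which is the connective real $K$-theory spectrum $ko$. The groups $\pi_i(ko_{hPO})$ are, by definition, the $ko$-homology groups of $BPO=K(\Z_2,2)$ with the universal twist.

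\begin{thm}\label{real}
The space $X^\R_\infty$ is weakly equivalent to $\Omega_0^\infty(ko_{hPO})$. For $1\le k\le n/2$, the embedding $G_{n,k}(\R)/\Z_2^n\subset X^\R_\infty$ is $\min(n,2k+1)$-connected. In particular,
\[
\pi_i(G_{n,k}(\R)/\Z_2^n)\cong\pi_i(ko_{hPO})\quad\text{for } 1\le i\le\min(n-1,2k).
\]
\end{thm}
\begin{proof}
The action has fixed points, so the orbit map is surjective on $\pi_1$. The $1$-skeleton of the Schubert decomposition is the circle $G_{2,1}(\R)$, whose image is an interval. Hence the spaces $X^\R(a,b)$ are simply connected.

The commutant of a real resolution is again spanned by the projections onto its components. So the stabilizer acts trivially on the commutant, and it equals $\{\pm1\}$ when there is one component. Section~\ref{sums} and Subsection~\ref{rank} now apply with $O(k)$, $\{\pm1\}$ and symmetric operators in place of $U(k)$, $S^1$ and Hermitian operators. This gives the first statement.

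For the range we need two estimates. First, in the induction of Lemma~\ref{graph} a loop now contributes a factor $\R$. The induction shows that, for a graph with an edge, $H_c^d=0$ for $d\le r$ with any coefficients. So~\eqref{corner} holds for $d\le a+b+1$, and the homology groups of $X^\R(a,\infty)$ are finitely generated.

Secondly, we claim that $H_d(X^\R(k,\infty),X^\R(k-1,\infty);\F)=0$ for $d<2k$. Suppose that $\F\ne\Z_2$. A sign change of $\R^n$ extends to an element of $SO(n+1)$, so it acts trivially on the homology of the infinite Grassmannian. Our pair therefore has the homology of $(BO(k),BO(k-1))$. The cohomology of the latter is zero for odd $k$. For even $k$ it is the ideal generated by the top Pontryagin class, which has degree $2k$.

Suppose that $\F=\Z_2$. The algebra $\bigoplus_kH_*(BO(k);\Z_2)$ is polynomial on generators of rank one. Also, a non-zero $\Z_2$-vector space with an action of $\pi_1BO(k)=\Z_2$ has non-zero coinvariants. So the proof of Lemma~\ref{conn} applies. The space $S^{\R^k}/\{\pm1\}$ is the suspension of $\R P^{k-1}$ and is $1$-connected. In the proof of Proposition~\ref{slope}, the claim becomes that $R^m_k$ vanishes in degrees less than $2k+m$. The columns $q\ge2$ now have total degree at least $2k+2m+2$, so the suspension is still injective in the required degrees. This proves the second estimate.

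With these estimates, the proof of Theorem~\ref{range} shows that $X^\R(k,n-k)\subset X^\R(k,\infty)$ is $n$-connected and that $X^\R(k,\infty)\subset X^\R_\infty$ is $(2k+1)$-connected.
\end{proof}

\end{document}
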